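\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{fullpage}

\newtheorem*{example*}{Example}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{rem}[theorem]{Remark}
\newenvironment{remark}{\begin{rem}\rm}{\end{rem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\saw}[1]{(\!(#1)\!)}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{An ellipsoid comparison theorem for periodic Reeb flows\\ on real projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study contact forms on the standard contact sphere all of whose Reeb orbits are closed. We show that the periods, the dimensions of the manifolds of closed orbits, their indices and their volumes are determined by a finite list of integers, through the formulas that hold for an ellipsoid. A priori these integers may be negative.

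We prove that they are non-negative when the form descends to $\R P^{2n-1}$. Thus every periodic Reeb flow on the standard $\R P^{2n-1}$ has the spectrum, indices and volume of a rational ellipsoid, in every dimension. Without the symmetry, we obtain the same conclusion when all isotropy groups have odd order, and we show that a pseudofree Reeb flow on the standard $S^{2n-1}$ has at most $n+1$ exceptional orbits.
\end{abstract}

\section{Introduction}

Let $Y\subset\C^n$ be a smooth closed hypersurface that meets each ray from the origin once and transversally. The restriction of $\lambda=\frac12\sum(x_jdy_j-y_jdx_j)$ to $Y$ is a contact form, and we denote its Reeb flow by $\varphi^t$. Every contact form for the standard co-oriented contact structure on $S^{2n-1}$ arises in this way. The forms that descend to $\R P^{2n-1}$ correspond to the hypersurfaces with $Y=-Y$, which we call {\em symmetric}.

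Suppose that $Y$ is {\em Besse}, meaning that all of its Reeb orbits are closed. For $t>0$ we put
\[
Y^+_t=\{y\in Y:\varphi^t(y)=y\},\qquad\text{and, if $Y$ is symmetric,}\qquad Y^-_t=\{y\in Y:\varphi^t(y)=-y\}.
\]
We call these sets the {\em strata}. In the symmetric case they correspond to the contractible and the non-contractible closed orbits of period $t$ on $\R P^{2n-1}$, for $n\geq2$.

\begin{example*}\rm
On the ellipsoid $\sum\pi|z_j|^2/a_j=1$ the flow multiplies $z_j$ by $e^{2\pi it/a_j}$. It is Besse exactly when the ratios $a_j/a_l$ are rational. The stratum $Y_t^\pm$ is the sphere in the coordinates $z_j$ for which $e^{2\pi it/a_j}=\pm1$.
\end{example*}

Mazzucchelli and Radeschi \cite{MR} raised the question of whether rational ellipsoids are the only examples; see also \cite{GRT}. This is so for $n=2$ \cite{CM,MR}. For convex $Y$ of any dimension, they proved that the strata $Y_t^+$ are integral homology spheres, and that the Ekeland--Hofer spectral invariants list the periods with multiplicity. Besse flows are characterized by their spectral invariants in \cite{GGM} for convex $Y$, and in \cite{GRT} in general. These results leave open the spectral part of the question: are the periods and multiplicities those of some ellipsoid? Our main result answers this for $\R P^{2n-1}$, with no convexity assumption.

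\begin{theorem*}
Let $Y$ be symmetric and Besse. Then there are numbers $a_1,\ldots,a_n>0$, with rational ratios, such that the following hold for all $t>0$.
\begin{itemize}
\item[(a)] If $d=\#\{j:e^{2\pi it/a_j}=\pm1\}$, then $Y_t^\pm$ is empty for $d=0$, and is connected of dimension $2d-1$ otherwise.
\item[(b)] The Robbin--Salamon index of $Y_t^\pm$ equals that of the corresponding stratum of the ellipsoid with parameters $a_1,\ldots,a_n$.
\item[(c)] If $Y_t^+$ is non-empty, its contact volume is the product of those $a_j$ with $t/a_j\in\Z$. In particular $\int_Y\lambda\wedge d\lambda^{n-1}=a_1\cdots a_n$.
\item[(d)] The linearized return maps of the shortest closed orbits of $Y$ and of the ellipsoid are conjugate.
\end{itemize}
\end{theorem*}

\begin{example*}\rm
Knowing that the strata of a circle action are homology spheres is not enough to produce the numbers $a_j$. An ellipsoid has at most $n$ isolated exceptional orbits. On the other hand, Montgomery and Yang \cite{MY} constructed circle actions on homotopy $7$-spheres that have arbitrarily many exceptional orbits and are free elsewhere.
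\end{example*}

The proof compares two formulas for the index of a closed orbit. The first is local, and involves the weights of the isotropy group. The second is global, and involves integers $e_k$ which, for an ellipsoid of common period $1$, count the $a_j$ equal to $1/k$. The comparison determines the weights only up to the addition and removal of pairs of opposite weights. Using the strata $Y_t^-$, we find orbits at which the relevant terms of the global formula all lie in one half of the group of characters. No cancellation is then possible, and we obtain $e_k\geq0$.

The use of Smith theory in the global formula follows \c{C}ineli, Ginzburg and G\"urel \cite{CGG1}, whose method was adapted to Besse flows in \cite{GRT}. They treat flows with finitely many closed orbits, and compare them with ellipsoids under a non-resonance condition that rules out opposite weights; see also \cite{CGG2}.

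We do not prove that $Y$ is strictly contactomorphic to an ellipsoid, and we do not settle the spectral question for all non-symmetric $Y$. Section \ref{examples} contains what we can prove without symmetry.

\section{The linearized flow}

Let $Y$ be Besse. By Wadsley's theorem \cite{W} the orbits have a common period, and we rescale $Y$ so that the least one is $1$. The flow is then a locally free action of $\R/\Z$. Each orbit has minimal period $1/k$ for an integer $k$, its {\em multiplicity}, and only finitely many multiplicities occur.

Let $H$ be the positively $2$-homogeneous function on $\C^n$ that equals $1$ on $Y$. The flow of $\dot z=i\nabla H(z)$ extends $\varphi^t$ homogeneously. For $y\in Y$ we write
\[
\Gamma_y(t)=d\varphi^t(y)\in\Sp(2n).
\]
Throughout, $\kappa$ denotes a sign, and {\em the value $\kappa=-$ is allowed only when $Y$ is symmetric}. If $Y_t^\kappa$ is non-empty, then $t$ is rational and $\kappa\varphi^t$ has finite order. Hence $Y_t^\kappa$ is a closed submanifold, and its dimension at $y$ is $\dim\ker(\Gamma_y(t)-\kappa)-1$; the remaining direction in the kernel is the radial one.

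For a path $\Gamma$ in $\Sp(2n)$, let $\mu^\kappa(\Gamma)$ be the Robbin--Salamon index \cite{RS1} of the path of graphs of $\Gamma$, relative to the graph of $\kappa\cdot\mathrm{Id}$. It is invariant under conjugation and under homotopies with fixed ends, and it is additive for direct sums. Let $\saw{x}=x-\lfloor x\rfloor-\frac12$ for $x\notin\Z$, and $\saw{x}=0$ for $x\in\Z$. We put
\[
c_+=0,\quad c_-=\tfrac12,\qquad \epsilon_+=1,\quad\epsilon_-=0.
\]
The path $s\mapsto e^{2\pi ixs}$, $0\leq s\leq1$, in $\Sp(2)$ has index
\[
\beta^\kappa(x)=2x-2\saw{x+c_\kappa}.
\]
We write $[P]$ for $1$ or $0$ according as $P$ is true or false. Then
\begin{equation}\label{beta}
\beta^\kappa(x)=\epsilon_\kappa+2\,\#\{u\in(0,x):u+c_\kappa\in\Z\}+[x+c_\kappa\in\Z]\qquad\text{for } x>0,
\end{equation}
and $\beta^\kappa(x)\equiv\epsilon_\kappa+[x+c_\kappa\in\Z]$ modulo $2$ for every real $x$. Finally, let $\mu^\kappa(y,t)=\mu^\kappa(\Gamma_y|_{[0,t]})$.

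\begin{lemma}\label{local}
Suppose that $y\in Y_\tau^{\kappa_0}$. There are real numbers $\theta_1,\ldots,\theta_n$ such that, for every positive integer multiple $t$ of $\tau$, the matrix $\Gamma_y(t)$ is conjugate to $\diag(e^{2\pi i\theta_\nu t})$, and
\[
\mu^\kappa(y,t)=\sum_{\nu=1}^n\beta^\kappa(\theta_\nu t).
\]
If $1/\tau$ is an integer, then so are the $\theta_\nu$.
\end{lemma}

\begin{proof}
In the symmetric case $\varphi^s$ is odd, so that $\Gamma_{-y}=\Gamma_y$. For either sign $\kappa_0$ we therefore have
\begin{equation}\label{floquet}
\Gamma_y(s+\tau)=\Gamma_y(s)\Gamma_y(\tau).
\end{equation}
Since $\tau$ is rational and $\varphi^1$ is the identity, $\Gamma_y(\tau)$ has finite order. Thus $\Gamma_y(\tau)=C\diag(e^{2\pi i\theta_\nu\tau})C^{-1}$ for some $C\in\Sp(2n)$. Adding $1/\tau$ to $\theta_1$ changes the path $C\diag(e^{2\pi i\theta_\nu s})C^{-1}$, $0\leq s\leq\tau$, by a generator of $\pi_1(\Sp(2n))$. We may therefore assume that this path is homotopic to $\Gamma_y|_{[0,\tau]}$ with fixed ends. By \eqref{floquet} the two paths are also homotopic on $[0,t]$, which gives the formula. The last claim follows on taking $t=1$.
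\end{proof}

In particular, if $y\in Y_t^\kappa$, then $\ker(\Gamma_y(t)-\kappa)$ has even dimension $2d\geq2$, and
\begin{equation}\label{parity}
\mu^\kappa(y,t)\equiv n\epsilon_\kappa+d\pmod 2.
\end{equation}

To recover weights from indices we use a classical fact, familiar from the classification of terminal quotient singularities \cite{MS}. We include a proof.

\begin{lemma}\label{sawtooth}
Let $f:\Z/M\to\R$ satisfy $\sum_rf(r)\saw{jr/M}=0$ for all $j\geq1$. Then $f(r)=f(-r)$ for all $r$.
\end{lemma}

\begin{proof}
We must show that $g(m)=\sum_rf(r)\sin(2\pi mr/M)$ vanishes. Since
\[
\saw{x}=-\frac1\pi\sum_{m\geq1}\frac{\sin 2\pi mx}{m},
\]
the hypothesis says that $\sum_{m\geq1}g(jm)/m=0$ for all $j$. Let $\mathcal U$ be the complex span of the functions $m\mapsto g(jm)$. It is finite-dimensional, and each $u\in\mathcal U$ is odd and periodic, with $\sum_{m\geq 1} u(m)/m=0$.

Suppose that $\mathcal U\neq0$. The commuting operators $u\mapsto u(j\,\cdot)$ have a common eigenvector $\chi$, which is completely multiplicative after rescaling. Let $Q$ be its least period. If a prime $p$ divided $Q$ and $\chi(p)\neq0$, then
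\[
\chi(m+Q/p)=\chi(pm+Q)/\chi(p)=\chi(m),
\]
which is impossible. Hence $\chi$ is an odd Dirichlet character modulo $Q$. This contradicts Dirichlet's theorem that $L(1,\chi)\neq0$.
\end{proof}

\section{The spaces $X_t^\kappa$}\label{spaces}

We now recall the finite-dimensional reduction of Amann, Conley and Zehnder \cite{AZ,CZ}. As in Givental's work \cite{G}, we apply it to homogeneous Hamiltonians and restrict the resulting function to a sphere.

Let $\ell\geq2\pi$ be a Lipschitz constant for $\nabla H$. Fix $b>0$ and an integer $N$ with $\pi N>b\ell$. We allow Hamiltonians $G(s,z)$, $0\leq s\leq1$, that are piecewise constant in $s$ and whose gradient in $z$ is $2b\ell$-Lipschitz. On paths $z:[0,1]\to\C^n$ of Sobolev class $W^{1,2}$ with $z(1)=\kappa z(0)$, consider
\[
\mathcal A_G(z)=\int_0^1\Bigl(G(s,z)-\tfrac12\langle-i\dot z,z\rangle\Bigr)\,ds.
\]
Let $V=V_N^\kappa$ be the span of the Fourier modes $e^{2\pi ims}\C^n$ with $m\in c_\kappa+\Z$ and $|m|\leq N$. Then
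\[
\tfrac12\dim_\R V=2nN+n\epsilon_\kappa.
\]
Let $P$ be the $L^2$-projection onto $V$. For each $v\in V$, the contraction principle gives a unique $w=w(v)$ orthogonal to $V$ such that
\[
-i\dot w=(1-P)\nabla G(s,v+w).
\]
The {\em reduced function} is $g(v)=\mathcal A_G(v+w(v))$. It has the following standard properties.
\begin{itemize}
\item[(R1)] The gradient $\nabla g(v)=P\nabla G(s,v+w(v))+i\dot v$ is Lipschitz, and depends continuously on $G$. Critical points of $g$ correspond to solutions of $\dot z=i\nabla G(s,z)$ with $z(1)=\kappa z(0)$.
\item[(R2)] If $G$ is smooth in $z$ near such a solution, then $g$ is smooth near the critical point. If $\Gamma$ is the linearized flow, the Hessian of $g$ has nullity $\dim\ker(\Gamma(1)-\kappa)$ and signature $2\mu^\kappa(\Gamma)$.
\item[(R3)] If $G$ is $2$-homogeneous, so is $g$.
\end{itemize}
The signature formula is the description of the Maslov index as a spectral flow \cite{CZ,RS2}. Indeed, both sides vanish for $G=0$. Along a path of quadratic Hamiltonians $\frac12\langle S_r(s)z,z\rangle$, both have the crossing form $\int\langle\partial_rS_r\,\xi,\xi\rangle ds$ on the space of solutions $\xi$.

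Let $g_t^\kappa$ be the reduced function of $G=tH$, for $0<t\leq b$, and let $S(V)$ be the unit sphere of $V$. We define
\[
X_t^\kappa=\{v\in S(V):g_t^\kappa(v)\geq0\}.
\]
Since $\partial_tg_t^\kappa(v)=\int_0^1H(v+w(v))\,ds>0$, these sets increase with $t$. Moreover, the equation $g^\kappa_{\psi(v)}(v)=0$ defines a function $\psi$, with locally Lipschitz gradient, such that
\[
X_{t'}^\kappa=X_t^\kappa\cup\psi^{-1}[t,t']\qquad\text{for } t<t'.
\]
By (R1) and Euler's identity, the critical set of $\psi$ at the level $t$ is a copy of $Y_t^\kappa$. We call $t$ {\em regular} if $Y_t^\kappa$ is empty; all but finitely many $t\in(0,b)$ are regular.

The Hessian of $\psi$ at a critical point is a negative multiple of that of $g_t^\kappa|_{S(V)}$. By (R2), each component of $Y_t^\kappa$ is therefore a Morse--Bott critical manifold. If it contains $y$ and has dimension $2d-1$, its Morse index is
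\begin{equation}\label{morse}
\iota=2nN+n\epsilon_\kappa+\mu^\kappa(y,t)-d.
\end{equation}
This number is even, by \eqref{parity}.

Put $H_r=(1-r)H+r\pi|z|^2$ for $0\leq r\leq1$. By compactness there is $\varepsilon_0\in(0,\frac12)$ such that none of the $H_r$ has a non-zero periodic orbit of period at most $\varepsilon_0$.

\begin{lemma}\label{start}
For $0<t<\min(b,\varepsilon_0)$, the space $X_t^\kappa$ is homotopy equivalent to a sphere of dimension $2nN+2n\epsilon_\kappa-1$, provided that $t$ is small enough.
\end{lemma}

\begin{proof}
Let $2t<\varepsilon_0$. The reduced functions of the Hamiltonians $tH_r$ have no non-zero critical points, so $0$ is a regular value of their restrictions to $S(V)$. The homotopy type of $\{g\geq0\}\cap S(V)$ is thus independent of $r$. For $r=1$, the function $g$ is a quadratic form whose positive space consists of the modes with $m\leq0$.
\end{proof}

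\begin{lemma}\label{integer}
Let $A\geq0$ be an integer and let $0<\varepsilon<\varepsilon_0$, with $A+\varepsilon\leq b$. Then $X^+_{A+\varepsilon}$ has the integral homology of a sphere.
\end{lemma}

\begin{proof}
For $c\in\C^n$ define
\[
G^c(s,z)=\begin{cases}2AH(z),&0\leq s\leq\frac12,\\ 2\varepsilon\pi|z-c|^2,&\frac12<s\leq1,\end{cases}
\]
and let $g^c$ be the reduced function. We join $(A+\varepsilon)H$ linearly to the Hamiltonian that equals $2AH$ on the first half of the interval and $2\varepsilon H$ on the second. We then join this linearly to $G^0$. Because $\varphi^A$ is the identity, the time-one map at each stage is the time-$\varepsilon$ map of some $H_r$, and has no non-zero fixed point. As in Lemma \ref{start}, it follows that $X^+_{A+\varepsilon}$ is homotopy equivalent to $\{g^0\geq0\}\cap S(V)$. By homogeneity it is also homotopy equivalent to $\{g^0\geq a\}\subset V$ for any $a>0$, and $|\nabla g^0(v)|\geq\delta|v|$ for some $\delta>0$.

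Now take $c\neq0$. The time-one map of $G^c$ is the rotation through $2\pi\varepsilon$ about $c$. Its only fixed point is $c$. This point is non-degenerate, and its trajectory avoids the origin. Hence $g^c$ has exactly one critical point, which is non-degenerate by (R2).

Since $\nabla G^c-\nabla G^0$ is bounded, so is $\nabla g^c-\nabla g^0$. Let $\rho$ be a cutoff function that equals $1$ on $[0,1]$ and vanishes on $[2,\infty)$, and put
\[
h(v)=g^0(v)+\rho(|v|/R)\bigl(g^c(v)-g^0(v)\bigr).
\]
Then $|\nabla h-\nabla g^0|$ is bounded independently of $R\geq1$. For large $R$, the function $h$ therefore satisfies the Palais--Smale condition, and its only critical point is that of $g^c$. For large $a$ the pair
\[
\bigl(\{h\geq-a\},\{h\geq a\}\bigr)=\bigl(\{g^0\geq-a\},\{g^0\geq a\}\bigr)
\]
thus has homology $\Z$, in a single degree. The set $\{g^0\geq-a\}$ is star-shaped, and the result follows.
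\end{proof}

We use Smith's theorem in the following form \cite[Chapter III]{Br}. If a finite $p$-group acts on a compact finite-dimensional space with the $\F_p$-cohomology of a sphere, then the fixed set is empty or has the $\F_p$-cohomology of a sphere.

\begin{proposition}\label{spheres}
For regular $t\in(0,b)$, the space $X_t^+$ is an $\F_p$-homology sphere for every prime $p$. For symmetric $Y$ and regular $t\in(0,b)$, the space $X_t^-$ is an $\F_2$-homology sphere.
\end{proposition}

\begin{proof}
These spaces are non-empty by Lemma \ref{start}. Let $q$ be a power of $p$, and carry out the reduction with $(qb,qN)$ in place of $(b,N)$. The group $\Z/q$ acts on $V^+_{qN}$ by translation of $s$, and the substitution $z(s)\mapsto z(qs)$ identifies $V_N^+$ with its fixed subspace. By the uniqueness of $w(v)$, the function $g^+_{qt}$ is invariant, and it restricts to $qg_t^+$ on this subspace. Hence $X_t^+$ is the fixed set of $\Z/q$ in $X^+_{qt}\subset V_{qN}^+$.

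Lemma \ref{integer} and Smith's theorem now prove the claim when $t=(A+\varepsilon)/q$. Such numbers are dense as $q$ varies. The homotopy type of $X^+_t$ is constant on intervals of regular values, so the claim holds for all regular $t$.

Similarly, we may extend a path with $z(1)=-z(0)$ by the rule $z(s+1)=-z(s)$. The substitution $z(s)\mapsto z(2s)$ then identifies $X_t^-$ with the fixed set of the involution $z(s)\mapsto-z(s+\frac12)$ in $X^+_{2t}\subset V^+_{2N}$. For all but finitely many $t$ the latter space is an $\F_2$-homology sphere, and we apply Smith's theorem again.
\end{proof}

\section{Index formulas}

\subsection{The global formula}

For convex $Y$ and $\kappa=+$, the following result is essentially that of Mazzucchelli and Radeschi \cite{MR}. We need it for $\kappa=-$ as well.

\begin{proposition}\label{strata}
Each non-empty $Y_t^+$ is an integral homology sphere, and each non-empty $Y_t^-$ is an $\F_2$-homology sphere. Write $\dim Y_t^\kappa=2d^\kappa(t)-1$, with $d^\kappa(t)=0$ if the stratum is empty. Then, for $y\in Y_t^\kappa$,
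\begin{equation}\label{count}
\mu^\kappa(y,t)=n\epsilon_\kappa+2\sum_{0<s<t}d^\kappa(s)+d^\kappa(t).
\end{equation}
\end{proposition}

\begin{proof}
Choose $b>t$, and let $X'\subset X''$ be the spaces $X^\kappa$ at regular values immediately below and above $t$. By Proposition \ref{spheres}, the group $H_*(X'',X';\F_2)$ has dimension at most two. By Morse--Bott theory, it is the sum of the $\F_2$-homologies of the components of $Y_t^\kappa$, each shifted by its Morse index. Every component is a closed manifold of odd dimension, and so contributes at least two to the dimension. Hence $Y_t^\kappa$ is connected and is an $\F_2$-homology sphere.

Let $\kappa=+$, and suppose that $Y_t^+$ is not a circle. Then $H^1(Y_t^+;\F_2)=0$, so this manifold and its negative bundle are orientable. The same argument therefore applies over every $\F_p$, and $Y_t^+$ is an integral homology sphere.

Let $m'$ and $m''$ be the dimensions of $X'$ and $X''$ as $\F_2$-homology spheres. As the relative homology has dimension two, the exact sequence of the pair gives
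\[
\{m'+1,\,m''\}=\{\iota,\,\iota+2d^\kappa(t)-1\},
\]
where $\iota$ is the Morse index of $Y^\kappa_t$. Recall that $\iota$ is even. If $m'$ is odd, we must then have $\iota=m'+1$ and $m''=m'+2d^\kappa(t)$, so that $m''$ is odd too. Induction over the critical values, starting from Lemma \ref{start}, yields
\[
\iota=2nN+2n\epsilon_\kappa+2\sum_{0<s<t}d^\kappa(s).
\]
Comparison with \eqref{morse} gives \eqref{count}.
\end{proof}

The number $d^+(t)$ depends only on the order of $t$ in $\R/\Z$, and it vanishes when this order is large or infinite. By M\"obius inversion there are unique integers $e_k$, $k\geq1$, almost all zero, such that
\begin{equation}\label{ek}
d^+(t)=\sum_ke_k\,[kt\in\Z].
\end{equation}
Taking $t=1$ shows that $\sum e_k=n$.

\begin{remark}\label{euler}
The Gysin sequence shows that the orbit space of $Y^+_{1/m}$ has Euler characteristic $d^+(1/m)$. This space is the disjoint union, over the multiples $k$ of $m$, of the sets of orbits of multiplicity $k$. Hence $e_k$ is the compactly supported Euler characteristic of the set of orbits of multiplicity $k$. In particular, $e_k\neq0$ only if the multiplicity $k$ occurs.
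\end{remark}

\begin{theorem}\label{global}
For all $t>0$ and $y\in Y_t^\kappa$ we have
\begin{equation}\label{main}
d^\kappa(t)=\sum_ke_k\,[kt+c_\kappa\in\Z],\qquad \mu^\kappa(y,t)=\sum_ke_k\,\beta^\kappa(kt).
\end{equation}
The first identity also holds when $Y_t^\kappa$ is empty.
\end{theorem}

\begin{proof}
For $\kappa=+$ the first identity is \eqref{ek}. If $Y$ is symmetric, then $\varphi^t$ and $-1$ define an action of $(\Z/2)^2$ on $Y^+_{2t}$, which is empty or a homology sphere. The three subgroups of order two have fixed sets $Y_t^+$, $Y_t^-$ and $\emptyset$. Borel's formula \cite[Chapter XIII]{B} states that the codimension of the fixed set of the whole group equals the sum of its codimensions in these three sets, the empty set having dimension $-1$. Thus
\[
d^+(2t)=d^+(t)+d^-(t).
\]
Since $[2kt\in\Z]-[kt\in\Z]=[kt+\frac12\in\Z]$, we obtain the first identity for $\kappa=-$. The second follows from the first, by \eqref{count} and \eqref{beta}.
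\end{proof}

The volumes are determined by the same integers. The argument here is standard equivariant topology.

\begin{proposition}\label{volume}
Let $C=Y_t^+$ be non-empty, of dimension $2d-1$. Then
\[
\vol(C)=\int_C\lambda\wedge d\lambda^{d-1}=\prod_{k\,:\,kt\in\Z}k^{-e_k}.
\]
\end{proposition}

\begin{proof}
Let a circle $S$ act locally freely on an integral homology sphere $\Sigma$ of dimension $2d-1$, and let $x$ generate $H^2(BS;\Z)$. The generator of $H^{2d-1}(\Sigma;\Z)$ transgresses to $\pm mx^d$ for an integer $m=m(\Sigma,S)>0$, and
\[
H_S^*(\Sigma;\Z)=\Z[x]/(mx^d).
\]
For empty $\Sigma$ we take $m=1$ and $d=0$.

In the Cartan model for the Reeb action on $C$ we have $D\lambda=d\lambda-x$, and so
\[
D\Bigl(\lambda\wedge\sum_{j=0}^{d-1}x^j\,d\lambda^{d-1-j}\Bigr)=-x^d.
\]
Hence $\vol(C)=1/m(C,\R/\Z)$.

Fix a prime $p$. Let $C_j\subset C$ be the fixed set of $\Z/p^j$, which is again a stratum, of dimension $2d_j-1$. Let $S_j$ be the quotient of $\R/\Z$ by $\Z/p^j$, and put $m_j=m(C_j,S_j)$. The isotropy groups of $S_j$ on $C_j\setminus C_{j+1}$ have order prime to $p$. Therefore $H^*_{S_j}(C_j,C_{j+1};\Z_{(p)})$ vanishes in high degrees. It follows that $m_j$ has the same $p$-adic valuation as
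\[
m(C_{j+1},S_j)=p^{d_{j+1}}m_{j+1}.
\]
Summing over $j$, we find that
\[
v_p(m_0)=\sum_{j\geq1}d_j=\sum_{j\geq1}\ \sum_{k\,:\,kt\in\Z}e_k\,[p^j\mid k]=\sum_{k\,:\,kt\in\Z}e_k\,v_p(k).\qedhere
\]
\end{proof}

Suppose that all $e_k\geq0$. Then \eqref{main} and Proposition \ref{volume} are the formulas for the ellipsoid whose parameters are the numbers $1/k$, each repeated $e_k$ times. Parts (a), (b) and (c) of the main theorem are thus reduced to the inequalities $e_k\geq0$.

\subsection{Comparison with the isotropy weights}

Let $K\geq1$ be an integer. We consider a point $y$ of one of two types, with the following notation.
\begin{itemize}
\item[(I)] $y\in Y^+_{1/K}$. We put $M=K$, $\sigma=0$ and $\kappa_0=+$.
\item[(II)] $Y$ is symmetric and $y\in Y^-_{1/2K}$. We put $M=2K$, $\sigma=K$ and $\kappa_0=-$.
\end{itemize}
In both cases the map $\kappa_0\varphi^{1/M}$ fixes $y$. Let $\theta_\nu$ be the integers given by Lemma \ref{local} for $\tau=1/M$. We define two functions on $\Z/M$ by
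\[
W(r)=\#\{\nu:\theta_\nu+\sigma\equiv r\},\qquad E(r)=\sum_{k+\sigma\equiv r}e_k.
\]
The function $W$ counts the weights of the derivative of $\kappa_0\varphi^{1/M}$ at $y$, and is non-negative. For a subset $A\subset\Z/M$ we write $W(A)$ and $E(A)$ for the sums over $A$.

\begin{proposition}\label{weights}
With the above notation:
\begin{enumerate}
\item $W(A)=E(A)$ for every subgroup $A\subset\Z/M$;
\item $W(r)-W(-r)=E(r)-E(-r)$ for every $r\in\Z/M$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j\geq1$ put $t=j/M$ and $\kappa=\kappa_0^j$. Then $y\in Y_t^\kappa$, and for any integer $k$ we have
\[
kt+c_\kappa\equiv j(k+\sigma)/M\pmod1.
\]
Every subgroup has the form $A=\{r:jr=0\}$ for some $j$. By Lemma \ref{local} and Theorem \ref{global},
\[
W(A)=\tfrac12\dim\ker(\Gamma_y(t)-\kappa)=d^\kappa(t)=E(A).
\]
Equating the two formulas for $\mu^\kappa(y,t)$ gives
\[
\frac jM\Bigl(\sum_\nu\theta_\nu-\sum_kke_k\Bigr)=\sum_{r\in\Z/M}\bigl(W(r)-E(r)\bigr)\saw{jr/M}.
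\]
The right-hand side vanishes for $j=M$. Hence $\sum\theta_\nu=\sum ke_k$, and both sides vanish for every $j$. We conclude by Lemma \ref{sawtooth}.
\end{proof}

\subsection{The symmetric case}

\begin{theorem}\label{positive}
If $Y$ is symmetric and Besse, then $e_k\geq0$ for all $k$.
\end{theorem}

\begin{proof}
Suppose that $e_l\neq0$. Let $\mathcal K$ be the set of odd multiples $k$ of $l$ with $e_k\neq0$, and let $K$ be its largest element. By \eqref{main}, the number $d^-(1/2K)$ is the sum of the $e_k$ over the odd multiples of $K$. These are odd multiples of $l$, so $d^-(1/2K)=e_K$. Hence $e_K>0$, and there is a point $y$ of type (II).

Let $A\subset\Z/2K$ be the subgroup generated by $2l$. The residue of $k+K$ lies in $A$ exactly when $k$ is an odd multiple of $l$. The restriction of $E$ to $A$ is therefore supported on the residues
\[
r_k=k+K,\qquad k\in\mathcal K.
\]
These are distinct, since their representatives lie in $(K,2K]$. Thus $E(r_k)=e_k$, and $r_K=0$. For $k<K$, the residue $-r_k$ is represented by $K-k\in(0,K)$, so $E(-r_k)=0$.

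The second part of Proposition \ref{weights} now gives
\begin{equation}\label{pair}
W(r_k)-W(-r_k)=e_k\qquad\text{for } k\in\mathcal K,\ k<K.
\end{equation}
The residues $\pm r_k$ appearing here are distinct and non-zero. Using $W\geq0$, and then the first part of the proposition for the subgroups $A$ and $\{0\}$, we obtain
\begin{equation}\label{squeeze}
\sum_{k\in\mathcal K,\,k<K}|e_k|\ \leq\ W(A)-W(0)\ =\ E(A)-E(0)\ =\sum_{k\in\mathcal K,\,k<K}e_k.
\end{equation}
Hence $e_k\geq0$ for all $k\in\mathcal K$, and in particular $e_l\geq0$.
\end{proof}

\begin{proof}[Proof of the main theorem]
Let $a_1,\ldots,a_n$ be the numbers $1/k$, each repeated $e_k$ times. Parts (a), (b) and (c) follow from Proposition \ref{strata}, Theorem \ref{global} and Proposition \ref{volume}.

For (d), let $K$ be the largest integer with $e_K>0$, so that $1/K$ is the shortest period. The strata $Y^-_{1/2K}\subset Y^+_{1/K}$ are connected and both have dimension $2e_K-1$. They therefore coincide, and every shortest orbit consists of points of type (II).

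At such a point, all the residues $r_k=k+K$ with $e_k>0$ are represented in $(K,2K]$. Thus \eqref{pair} holds for all such $k<K$, and $W(0)=e_K$. It follows that $W\geq E$. Both functions have sum $n$, so $W=E$. By Lemma \ref{local}, the matrix $\Gamma_y(1/K)$ is then conjugate to $\diag(e^{2\pi i/(Ka_j)})$. Splitting off the plane spanned by the radial and Reeb directions, on which both maps are the identity, gives (d).
\end{proof}

\section{Examples}\label{examples}

\subsection{Centrally symmetric bodies}

The main theorem has the following immediate consequence.

\begin{corollary}
Let $Y$ be symmetric and Besse, with shortest period $T$. Then its orbits have at most $2^n-1$ distinct minimal periods, and
\[
T^n\leq\int_Y\lambda\wedge d\lambda^{n-1},
\]
with equality if and only if every orbit has minimal period $T$.
\end{corollary}

\begin{proof}
Let $t$ be the minimal period of $y$, and let $t'\leq t$ be the least common multiple of those $a_j$ with $t/a_j\in\Z$. By (a), the connected manifolds $Y^+_{t'}\subset Y^+_t$ have the same dimension. Hence they coincide, and $t'=t$. So every minimal period is the least common multiple of a non-empty subset of the $a_j$. The inequality and its equality case follow from (a) and (c), since $T=\min a_j$.
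\end{proof}

If $Y$ is also strongly convex, then its Ekeland--Hofer spectral invariants list the periods $t$ with multiplicity $d^+(t)$ \cite{MR}. By the main theorem they coincide with those of an ellipsoid of the same volume.

\subsection{Flows with odd multiplicities}

Without symmetry we have only points of type (I), at which terms of $E$ may cancel in pairs. An arithmetic assumption on the multiplicities excludes this.

\begin{proposition}
Let $Y$ be Besse, and suppose that no multiplicity is the sum of two distinct multiplicities. Then parts (a), (b) and (c) of the main theorem hold for the strata $Y_t^+$. This applies in particular when all multiplicities are odd.
\end{proposition}

\begin{proof}
Suppose that $e_l\neq0$, and let $K$ be the largest multiple of $l$ with $e_K\neq0$. Then $d^+(1/K)=e_K$, so $e_K>0$ and there is a point of type (I). On the subgroup $A\subset\Z/K$ generated by $l$, we have $E(k)=e_k$ for $0<k\leq K$.

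Let $k<K$ be a multiple of $l$ with $e_k\neq0$. If $k\neq K/2$, then $e_{K-k}=0$ by Remark \ref{euler} and the hypothesis. Hence $W(k)-W(-k)=e_k$. If $k=K/2$, the first part of Proposition \ref{weights}, applied to $\{0,K/2\}$ and $\{0\}$, gives $W(k)=e_k$. As in \eqref{squeeze}, we conclude that $\sum|e_k|\leq\sum e_k$, where $k$ runs over the multiples of $l$ below $K$. Thus $e_l\geq0$.
\end{proof}

\subsection{Pseudofree flows}

The flow is called {\em pseudofree} if only finitely many orbits have multiplicity greater than one. These are its exceptional orbits. In contrast with the actions of Montgomery and Yang, we have:

\begin{proposition}\label{pseudofree}
A pseudofree Besse flow on the standard contact $S^{2n-1}$, $n\geq2$, has at most $n+1$ exceptional orbits. If it has at most $n$, then parts (a), (b) and (c) of the main theorem hold for the strata $Y_t^+$.
\end{proposition}

\begin{proof}
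Let there be $s$ exceptional orbits. Since the strata are connected, their multiplicities $k_1<\cdots<k_s$ are pairwise coprime. By \eqref{ek} we have $e_{k_j}=1$ and $e_1=n-s$, and all other $e_k$ vanish. This proves the second claim.

Suppose that $s=n+a$ with $a\geq2$. Take a point of type (I) on the orbit of multiplicity $K=k_i\geq3$. Let $\mathcal R$ be the list of residues modulo $K$ made up of the $k_j$ with $j\neq i$, together with $a$ copies of $-1$. It has $n-1+2a$ entries, none of which equals its own negative.

By Proposition \ref{weights}, the number of occurrences of $r$ in $\mathcal R$, minus that of $-r$, is $W(r)-W(-r)$. Moreover, $W$ has sum $n-1$ over the non-zero residues. After we remove as many pairs $\{r,-r\}$ as possible, at most $n-1$ entries therefore remain. Hence $\mathcal R$ contains at least two disjoint pairs of opposite residues.

First let $K=k_s$. All other $k_j$ lie between $2$ and $K-1$, so each pair consists of two multiplicities with sum $k_s$. If $k_s$ were odd, each pair would contain an even multiplicity, contradicting coprimality. So $k_s$ is even, and the other $k_j$ are odd.

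Now let $K=k_{s-1}$. Two smaller odd multiplicities cannot have the odd sum $K$, and no smaller multiplicity is congruent to $1$. Every pair of opposite residues must therefore involve $k_s$. There cannot be two disjoint such pairs, and this contradiction shows that $a\leq1$.
\end{proof}

\begin{remark}
Proposition \ref{weights} alone cannot give $e_k\geq0$ for all non-symmetric $Y$. For example, take $n=3$, $e_2=e_3=e_4=e_5=1$ and $e_1=-1$. For $K=2,3,4$ the function $E$ is non-negative, so $W=E$ satisfies both conclusions of the proposition. For $K=5$ they are satisfied by $W(0)=1$ and $W(4)=2$, with $W=0$ elsewhere. We do not claim that these data come from a flow. We do not know whether a negative $e_k$ occurs for any Besse flow on a standard contact sphere, or whether the bound in Proposition \ref{pseudofree} can be lowered to $n$.
\end{remark}

\end{document}
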